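\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ks}{k_*}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\uad}{\bar u^{ad}}
\newcommand{\fp}{f^{\rm p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{{\rm Id}}

\title{Nonlocalized modulation of periodic reaction diffusion waves:
A short proof of the Whitham approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Johnson, Noble, Rodrigues and Zumbrun showed that a spectrally stable periodic
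wave of a reaction diffusion system, subjected to a small nonlocalized phase
modulation and a small localized perturbation, evolves as a modulated wave
governed by the Whitham equation. We give a short proof of this theorem that
does not presuppose nonlinear stability. Stability and asymptotics come out of a
single $L^2$ argument, for the same data and the same phase, and with slightly
better error bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In this paper we give a short, self-contained proof of the theorem of Johnson,
Noble, Rodrigues and Zumbrun \cite{JNRZ2} on the large-time behavior of periodic
reaction diffusion waves under nonlocalized modulations. The original argument
has two stages. Nonlinear stability is proved in \cite{JNRZ1}. Then, in
\cite{JNRZ2}, the linear estimates are carried one order further, and a second
iteration compares the phase with a solution of the Whitham equation. Here both
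conclusions are reached in one continuity argument, and no result of either paper
is used.

\medskip
Let the system $u_t=u_{xx}+f(u)$, $u\in\R^n$, have a periodic traveling wave with
wave number $\ks>0$ and speed $c$. In co-moving coordinates, scaled so that the
period is one, the profile $\bar u$ is a steady state of
\begin{equation}\label{rd}
u_t=\ks u_{xx}+cu_x+\ks^{-1}f(u).
\end{equation}
Below, ``periodic'' means $1$-periodic. The structural hypotheses are those of
\cite{JNRZ2}:
\begin{enumerate}
\item[(H1)] $f$ is of class $C^K$, with $K\ge3$.
\item[(H2)] Near $\bar u$ and $\kappa=\ks$, the periodic solutions of
$\kappa^2u''-\omega u'+f(u)=0$ form, modulo translations, a smooth curve
$\kappa\mapsto(u,\omega)=(\bar u^\kappa,\omega_0(\kappa))$, where
$\bar u^{\ks}=\bar u$ and $\omega_0(\ks)=-\ks c$.
\end{enumerate}
We use only two derivatives of this curve, with values in $C^2\times\R$. Let
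\[
L=\ks\p_x^2+c\p_x+\ks^{-1}f'(\bar u),\qquad L_\xi=e^{-i\xi x}Le^{i\xi x},
\]
act on $L^2(\R)$ and on $L^2_{\rm per}([0,1])$ respectively. Diffusive spectral
stability means the following.
\begin{enumerate}
\item[(D1)] Apart from $0$, the spectrum of $L$ lies in $\{\Re\lambda<0\}$.
\item[(D2)] For some $\nu>0$ and all $\xi\in[-\pi,\pi)$, the spectrum of $L_\xi$
lies in $\{\Re\lambda\le-\nu\xi^2\}$.
\item[(D3)] The eigenvalue $0$ of $L_0$, with eigenfunction $\bar u'$, is
algebraically simple.
\end{enumerate}
Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2([0,1])$. Let
$\uad\in\ker L_0^*$ satisfy $\langle\uad,\bar u'\rangle=1$, and translate the
profiles $\bar u^\kappa$ so that
\begin{equation}\label{gauge}
\langle\uad,\bar u_1\rangle=0,\qquad
\bar u_1:=\ks\,\p_\kappa\bar u^\kappa|_{\kappa=\ks}.
\end{equation}
The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of time and of
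the initial data.

We begin with the stability statement, which is the $L^p$ part of the main result
of \cite{JNRZ1}. It will be proved together with the main theorem.

\begin{proposition}\label{stab}
Assume (H1)--(H2) and (D1)--(D3). Suppose that $h_0(-\infty)=-h_0(\infty)$ and
that
\[
E_0:=\|\tilde u_0(\cdot-h_0)-\bar u\|_{L^1\cap H^K}+\|\p_xh_0\|_{L^1\cap H^K}
\]
is small enough. Then the solution $\tilde u$ of \eqref{rd} with datum
$\tilde u_0$ is global, and so is the phase $\psi$ prescribed in
\cite{JNRZ1,JNRZ2} (see \eqref{psidef}). For $t\ge0$ and $2\le p\le\infty$,
\begin{align*}
\|\tilde u(\cdot-\psi(\cdot,t),t)-\bar u\|_{L^p}+\|\nabla_{x,t}\psi(t)\|_{L^p}
&\lesssim E_0(1+t)^{-\frac12(1-1/p)},\\
\|\tilde u(t)-\bar u\|_{L^\infty}+\|\psi(t)\|_{L^\infty}&\lesssim E_0.
\end{align*}
\end{proposition}

To quadratic order, the Whitham equations for the phase $h$ and for the
perturbation $k=\ks h_x$ of the wave number are
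\begin{equation}\label{hj}
h_t=ah_x+dh_{xx}+bh_x^2,\qquad k_t=ak_x+dk_{xx}+\ks^{-1}b\,(k^2)_x,
\end{equation}
where
\begin{equation}\label{coeff}
a=\omega_0'(\ks)+c,\qquad b=\tfrac12\ks\omega_0''(\ks),\qquad
d=\ks\big(1+2\langle\uad,\bar u_1'\rangle\big).
\end{equation}
These are the quadratic approximants of \cite{JNRZ2} divided by $\ks$; our $d$ is
the quantity $\ks d(\ks)$ there. We can now state the theorem.

\begin{theorem}\label{main}
In the setting of Proposition \ref{stab}, let $h$ and $k$ be the bounded
solutions of \eqref{hj} with data $h_0$ and $\ks\p_xh_0$. Then, for $t\ge0$ and
$2\le p\le\infty$,
\begin{equation}\label{mainest}
\begin{aligned}
\|\tilde u(\cdot-\psi(\cdot,t),t)-\bar u^{\ks(1+\psi_x(\cdot,t))}(\cdot)\|_{L^p}
&\lesssim E_0(1+t)^{-\frac34},\\
\|\ks\psi_x(t)-k(t)\|_{L^p}
&\lesssim E_0\ln(2+t)\,(1+t)^{-\frac12(1-1/p)-\frac12},\\
\|\psi(t)-h(t)\|_{L^p}
&\lesssim E_0\ln(2+t)\,(1+t)^{-\frac12(1-1/p)}.
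\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{JNRZ2}. In that result the first
bound carries an extra factor $\ln(2+t)$, and the other two have $(1+t)^\eta$,
with $\eta>0$ arbitrary, in place of the logarithm. Here the smallness required
of $E_0$ does not depend on $\eta$. The case $K=3$ implies the others, so we take
$K=3$ from now on.
\end{remark}

\subsection{Discussion and open problems}\label{s:discussion}

The proof rests on three observations.

First, the integral equation that prescribes the phase in \cite{JNRZ1} has no
memory. With $v=\tilde u(\cdot-\psi)-\bar u$, it says for $t\ge1$ that
$\psi=P(v+\psi\bar u')$, where $P$ is a fixed smoothing operator. So $\psi$ can
be found at each time separately. Moreover, the problem splits exactly into a
scalar equation for a band-limited function and an exponentially damped equation.
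One $H^1$ Lyapunov inequality controls the damped part, including its
quasilinear terms.

Second, $P$ sends a periodic function to its average against $\uad$, and it
commutes with multiplication by $m$ up to an error of size $m_x$. This one
commutator bound handles both the nonlocalized data and the quadratic term, so
the propagator estimates of \cite[Section 3]{JNRZ2} are not needed. Nor is a
formula for the quadratic term: its average is dictated by the exact wave trains.

Third, by the same commutator bound, the Cole--Hopf transform linearizes the
scalar equation up to harmless terms even when the heat operator is replaced by
the true linear dispersion relation. The error in the Whitham approximation then
solves a linear constant-coefficient equation with a small source, and one use of
Duhamel's formula bounds it. The phase inherits its decay from the heat equation,
so that decay need not be proved beforehand.

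Several ingredients come from earlier work. The separation of critical and damped
Bloch modes by filters is due to Schneider \cite{S}. It was combined with a phase
change of variables by Doelman, Sandstede, Scheel and Schneider \cite{DSSS}, and
then with renormalization, for data in weighted spaces, by Sandstede, Scheel,
Schneider and Uecker \cite{SSSU}. Lemma \ref{spec} is from \cite{DSSS}, and Lemma
\ref{quad} replaces a computation made there. The variables $v$ and $z$ below,
and the use of an energy estimate to recover lost derivatives, are from
\cite{JZ,JNRZ1,JNRZ2}. The idea of closing a stability argument for wave trains
with the Cole--Hopf transform is de Rijk's \cite{dR}; see also Alexopoulos and de
Rijk \cite{AdR}. These two papers are the closest to our Section \ref{s:whitham}.
They treat merely bounded perturbations, by decomposing the semigroup and
splitting the phase into a Hamilton--Jacobi part and a remainder. Their $L^\infty$
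bounds on $\psi-h$ do not decay, so they do not give \eqref{mainest}. The
commutator bound and the Lyapunov functional are classical devices. Our
contribution is the organization described above.

We do not reprove the higher Sobolev bounds of \cite{JNRZ1}, which play no role
here. We also leave aside the improvement of the first bound in \eqref{mainest}
for $p>2$ conjectured in \cite{JNRZ2}; an $L^\infty$ bound of that kind is
obtained in \cite{dR}. It would be interesting to know whether the present
argument adapts to the large phase offsets studied in \cite{IS,AdR}.

\section{Preliminaries}\label{s:prelim}

Let $\hat g(\xi)=\frac1{2\pi}\int_\R e^{-i\xi x}g(x)\dd x$, and let
$\check g(\xi,x)=\sum_{j\in\Z}\hat g(\xi+2\pi j)e^{2\pi ijx}$ be the Bloch
transform. Up to a constant factor, $g\mapsto\check g$ is an isometry of $L^2(\R)$
onto $L^2([-\pi,\pi];L^2([0,1]))$, and it turns $e^{tL}$ into $e^{tL_\xi}$. Each
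$L_\xi$ is sectorial with compact resolvent, and $\sigma(L_\xi)\subset\sigma(L)$.

By (D3) and the perturbation theory of simple eigenvalues \cite{K}, there is
$\xi_0\in(0,\pi)$ such that, on a neighborhood of $[-\xi_0,\xi_0]$, $L_\xi$ has a
simple eigenvalue $\lambda(\xi)$ with $\lambda(0)=0$, and right and left
eigenfunctions $\phi(\xi),\tilde\phi(\xi)\in C^2_{\rm per}$, all smooth in $\xi$.
As in \cite{JNRZ2}, we normalize by
\[
\langle\uad,\phi(\xi)\rangle=\langle\tilde\phi(\xi),\phi(\xi)\rangle=1 .
\]
Then $\phi(0)=\bar u'$ and $\tilde\phi(0)=\uad$, and changing the sign of $\xi$
conjugates $\lambda$, $\phi$ and $\tilde\phi$.

\begin{lemma}[\cite{DSSS}]\label{spec}
With $a,d$ as in \eqref{coeff}, we have $d>0$,
$a=\langle\uad,2\ks\bar u''+c\bar u'\rangle$, and
\[
\lambda(\xi)=ia\xi-d\xi^2+O(\xi^3),\qquad
\phi(\xi)=\bar u'+i\xi\bar u_1+(i\xi)^2\phi_2(\xi),
\]
where $\phi_2(\xi)\in C^2_{\rm per}$ is smooth in $\xi$.
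\end{lemma}

\begin{proof}
We have $L_\xi=L_0+i\xi L^{(1)}+(i\xi)^2\ks$ with $L^{(1)}=2\ks\p_x+c$. Write
$\lambda=i\xi\lambda_1+(i\xi)^2\lambda_2+O(\xi^3)$ and
$\phi=\bar u'+i\xi\phi_1+(i\xi)^2\phi_2(\xi)$. The eigenvalue equation gives
\[
L_0\phi_1+L^{(1)}\bar u'=\lambda_1\bar u',\qquad
L_0\phi_2(0)+L^{(1)}\phi_1+\ks\bar u'=\lambda_1\phi_1+\lambda_2\bar u'.
\]
Differentiating the profile equation in $\kappa$ gives
$L_0\bar u_1+L^{(1)}\bar u'=a\bar u'$. Pairing with $\uad$, we find
$\lambda_1=a=\langle\uad,L^{(1)}\bar u'\rangle$. Then $\phi_1-\bar u_1$ lies in
$\ker L_0$ and is orthogonal to $\uad$, so it vanishes. Pairing the second
equation with $\uad$ and using \eqref{gauge} gives $\lambda_2=d$. Finally, (D2)
forces $d\ge\nu$.
\end{proof}

\section{Linear estimates}\label{s:linear}

Let $\alpha$ be the cutoff used in \cite{JNRZ2}: it is smooth, real and even,
equals $1$ for $|\xi|\le\xi_0/2$, and vanishes for $|\xi|\ge\xi_0$. Choose an even
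$\alpha_1\in C_c^\infty((-\pi,\pi);[0,1])$ that equals $1$ on $[-\xi_0,\xi_0]$ and
is supported where $\lambda$ and $\phi$ are defined. Set
\[
(Pg)(x)=\int e^{i\xi x}\alpha(\xi)\langle\tilde\phi(\xi),\check g(\xi)\rangle\dd\xi,
\qquad
(\Phi m)(x)=\int e^{i\xi x}\alpha_1(\xi)\phi(\xi,x)\hat m(\xi)\dd\xi,
\]
and define $\Phi_2$ like $\Phi$, with $\phi_2$ in place of $\phi$. Let $\Lambda$
be the Fourier multiplier with symbol
$\alpha_1\lambda+(1-\alpha_1)(ia\xi-d\xi^2)$. This symbol equals $\lambda$ on the
support of $\alpha$, and its real part is at most $-\nu\xi^2$ on all of $\R$. By
Lemma \ref{spec},
\begin{equation}\label{Lambda}
\Lambda=a\p_x+d\p_x^2+R\,\p_x^3,
\end{equation}
where $R$ is a multiplier with symbol in $C_c^\infty$. All these operators map
real functions to real functions.

The function $Pg$ is \emph{band-limited}, meaning that its Fourier transform is
supported in a fixed compact set. For such functions we freely use Bernstein's
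inequality $\|m_x\|_{L^p}\lesssim\|m\|_{L^p}$.

Call an operator \emph{quasilocal} if it has a kernel satisfying
$|\cK(x,x')|\lesssim(1+|x-x'|)^{-3}$.

\begin{lemma}\label{comm}
A quasilocal operator $S$ is bounded on $L^p$ for $1\le p\le\infty$. If $m$ is
scalar and $1/p=1/p_1+1/p_2$, then
\begin{equation}\label{commest}
\|S(mg)-m\,Sg\|_{L^p}\lesssim\|m_x\|_{L^{p_1}}\|g\|_{L^{p_2}}.
\end{equation}
\end{lemma}

\begin{proof}
Boundedness is Young's inequality. The commutator equals
\[
\int\cK(x,x-s)\,\big(m(x-s)-m(x)\big)\,g(x-s)\dd s ,
\]
and $\|m(\cdot-s)-m\|_{L^{p_1}}\le|s|\,\|m_x\|_{L^{p_1}}$. Now apply the
inequalities of Minkowski and H\"older.
\end{proof}

\begin{lemma}\label{ident}
For $l\ge0$ and $j\le2$, the operators $\p_x^lP$, $P\p_x$, $\p_x^lR$,
$\p_x^j\Phi$ and $\p_x^j\Phi_2$ are quasilocal. On $H^2+C_b^2$,
\begin{equation}\label{intertwine}
PL=\Lambda P,\qquad L\Phi P=\Phi\Lambda P,\qquad P\Phi=\alpha(-i\p_x),\qquad
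\Phi P=(\bar u'+\bar u_1\p_x+\Phi_2\p_x^2)P .
\end{equation}
If $q$ is bounded and periodic, then $Pq$ is the constant $\langle\uad,q\rangle$.
\end{lemma}

\begin{proof}
The kernels of $P$ and $\Phi$ are
\[
\frac1{2\pi}\int e^{i\xi(x-x')}\alpha(\xi)\tilde\phi(\xi,x')^*\dd\xi
\qquad\text{and}\qquad
\frac1{2\pi}\int e^{i\xi(x-x')}\alpha_1(\xi)\phi(\xi,x)\dd\xi .
\]
The other kernels have the same form, and three integrations by parts in $\xi$
give the required decay. On $H^2$, the identities \eqref{intertwine} restate the
eigenvalue equations, the normalization and Lemma \ref{spec}. They extend to
$C_b^2$ by truncation, because the kernels decay. By Poisson summation, the kernel
of $P$ satisfies $\sum_{j\in\Z}\cK(x,x'+j)=\tilde\phi(0,x')^*$, which gives the
last claim.
\end{proof}

It remains to estimate the damped modes and the critical mode. Let $X$ be the
closed subspace of those $g\in L^2(\R)$ for which $\widehat{Pg}$ vanishes on
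$(-\xi_0/2,\xi_0/2)$. It is invariant under $e^{tL}$.

\begin{proposition}\label{damp}
There are $\nu_1>0$ and a quadratic form $\cE$ on $X\cap H^1$, equivalent to
$\|\cdot\|_{H^1}^2$, such that every $X$-valued
$y\in C([0,T];H^2)\cap C^1([0,T];L^2)$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}\cE(y)+\nu_1\|y\|_{H^2}^2\lesssim\|y_t-Ly\|_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
Consider $e^{L_\xi}\big(\Id-\phi(\xi)\langle\tilde\phi(\xi),\cdot\rangle\big)$ for
$|\xi|\le\xi_0/2$, and $e^{L_\xi}$ for $\xi_0/2\le|\xi|\le\pi$. These operators
are norm-continuous in $\xi$, and by (D1)--(D3) they have spectral radius less
than one. By compactness, their powers decay exponentially, uniformly in $\xi$.
Hence $e^{tL}$ decays exponentially on $X$, and
$\cE_0(y)=\int_0^\infty\|e^{sL}y\|_{L^2}^2\dd s$ is a bounded quadratic form on
$X$ with $2\cE_0(y,Ly)=-\|y\|_{L^2}^2$. Put $g=y_t-Ly\in X$. Then
\[
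\frac{\mathrm d}{\mathrm dt}\cE_0(y)\le-\tfrac12\|y\|_{L^2}^2+C\|g\|_{L^2}^2,
\qquad
\frac{\mathrm d}{\mathrm dt}\|y\|_{H^1}^2
\le-\nu_1\|y\|_{H^2}^2+C\|y\|_{L^2}^2+C\|g\|_{L^2}^2,
\]
where the second inequality comes from testing $y_t=Ly+g$ against $y-y_{xx}$.
Take $\cE=\|\cdot\|_{H^1}^2+2C\cE_0$.
\end{proof}

Source terms will be measured in the norm
\[
|r|_t:=(1+t)\|r\|_{L^1}+(1+t)^{\frac54}\|r\|_{L^2}.
\]

\begin{proposition}\label{scalar}
Let $\gamma_t=\Lambda\gamma+r$ on $[0,T]$, with
$\|\gamma(0)\|_{L^1\cap H^2}\le\eps$ and $|r(t)|_t+|r_x(t)|_t\le\eps$. Then
\[
\|\p_x^l\gamma(t)\|_{L^2}\lesssim\eps\ln(2+t)\,(1+t)^{-\frac14-\frac l2},
\qquad l=0,1,2 .
\]
\end{proposition}

\begin{proof}
The symbol of $e^{s\Lambda}$ is bounded by $e^{-\nu\xi^2s}$. By Plancherel's
theorem,
\[
\|\p_x^le^{s\Lambda}g\|_{L^2}\lesssim
\min\Big\{s^{-\frac14-\frac l2}\|g\|_{L^1},\
s^{-\frac12}(1+s)^{\frac{1-l}2}\|g\|_{H^1},\ \|g\|_{H^2}\Big\}.
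\]
We insert these bounds in Duhamel's formula. For $t\le1$ the last two suffice.
For $t\ge1$, use the first for the datum and on $[0,t/2]$, and the second on
$[t/2,t]$. This gives
\[
\|\p_x^l\gamma(t)\|_{L^2}\lesssim
\eps\,t^{-\frac14-\frac l2}\Big(1+\int_0^{t/2}\frac{\mathrm ds}{1+s}\Big)
+\eps\,t^{-\frac54}\int_0^{t/2}s^{-\frac12}(1+s)^{\frac{1-l}2}\dd s ,
\]
and the last integral is $O(t^{1-l/2}\ln(2+t))$.
\end{proof}

\section{Nonlinear stability estimates}\label{s:nonlinear}

\subsection{Perturbation equations and nonlinear decomposition}

Given a solution $\tilde u$ of \eqref{rd} and any phase $\psi$ with
$|\psi_x|\le\frac12$, set
\[
v=\tilde u(\cdot-\psi)-\bar u,\qquad w=v+\psi\bar u',\qquad
\N=(\p_t-L)w,\qquad z=v-\bar u_1\psi_x,\qquad \tau=\psi_t-a\psi_x .
\]
Write also $J=1-\psi_x$ and $B=\ks(J^{-2}-1)$. Two quantities will bound all the
nonlinear terms:
\[
Y=|\psi_x|+|\psi_{xx}|+|\tau|+|z|,\qquad
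Z=\psi_x^2+|\psi_{xx}|+|\psi_{xxx}|+|\tau|+|z|+|z_x| .
\]

\begin{lemma}\label{nonlin}
There is a continuous periodic function $\fp$, independent of $\tilde u$ and
$\psi$, such that, wherever $Y\le\frac12$,
\begin{equation}\label{Nsplit}
\N=\fp\psi_x^2+(Bz_x)_x+\cQ,\qquad |\cQ|\lesssim YZ .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $U=\bar u+v$ solves
\[
U_t=(\ks+B)U_{xx}+(c+A)U_x+\ks^{-1}f(U),\qquad
A:=(c-\psi_t)J^{-1}-c+\ks\psi_{xx}J^{-3}.
\]
Subtracting the equation for $\bar u$ and using $L\bar u'=0$, we get
\begin{equation}\label{N}
\begin{aligned}
\N={}&(B-2\ks\psi_x)\bar u''+(A+\psi_t-c\psi_x-\ks\psi_{xx})\bar u'
+Bv_{xx}+Av_x\\
&+\ks^{-1}\big(f(\bar u+v)-f(\bar u)-f'(\bar u)v\big).
\end{aligned}
\end{equation}
Each of these five terms is at least quadratic. Substitute $v=\bar u_1\psi_x+z$
and $\psi_t=a\psi_x+\tau$. Then
\[
\N-(Bz_x)_x=F(x;\psi_x,\psi_{xx},\tau,z)+O(Y)\psi_{xxx}+O(Y)z_x ,
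\]
where $F$ is periodic in $x$, is $C^3$ in the other variables uniformly in $x$,
and vanishes to second order when they are zero. By Taylor's theorem,
$F=F(x;\psi_x,0,0,0)+O(YZ)$ and $F(x;s,0,0,0)=\fp(x)s^2+O(s^3)$.
\end{proof}

We now fix the phase. Let $\chi(t)$ be smooth, equal to $0$ for $t\le\frac12$ and
to $1$ for $t\ge1$, and put $v_0=\tilde u_0(\cdot-h_0)-\bar u$. The operator
called $s^{\rm p}(t)$ in \cite{JNRZ1,JNRZ2} is $e^{t\Lambda}P$. Their nonlinearity
is also $(\p_t-L)w$, though written differently from \eqref{N}. Their
prescription therefore reads
\begin{equation}\label{psidef}
\psi(t)=(1-\chi(t))h_0+\chi(t)\Big(e^{t\Lambda}P(v_0+h_0\bar u')
+\int_0^te^{(t-s)\Lambda}P\N(s)\dd s\Big).
\end{equation}
By \eqref{intertwine}, the function $\theta:=Pw$ solves
\begin{equation}\label{thetaeq}
\theta_t=\Lambda\theta+P\N .
\end{equation}
So the large bracket in \eqref{psidef} is just $\theta(t)$, and \eqref{psidef} is
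equivalent to
\begin{equation}\label{static}
\psi=(1-\chi)h_0+\chi\,P\big(\tilde u(\cdot-\psi,t)-\bar u+\psi\bar u'\big),
\end{equation}
in which $t$ is only a parameter.

Since $P\bar u'=1$, and hence $\p_x^lP\bar u'=0$ for $l\ge1$, we can apply
\eqref{commest} with $S=\p_x^lP$, $m=h_0$ and $g=\bar u'$. This gives
\begin{equation}\label{data}
\|P(h_0\bar u')-h_0\|_{L^1\cap H^3}\lesssim E_0,\qquad\text{and so}\qquad
\|\theta(0)-h_0\|_{L^1\cap H^3}\lesssim E_0 .
\end{equation}
No other linear estimate on modulational data is needed. Note also that
$\|h_0\|_{L^\infty}\le E_0$, because $h_0(-\infty)=-h_0(\infty)$.

\begin{lemma}\label{local}
There is $\delta>0$ such that, for small $E_0$, the following holds with some
$T_*\in(0,\infty]$. The solution $\tilde u$ exists on $[0,T_*)$, and
\eqref{static} has exactly one solution $\psi\in C([0,T_*);L^\infty)$. Moreover
$|\psi_x|\le\frac12$,
\[
\psi-h_0,\ \theta-h_0\in C^1([0,T_*);H^3),\qquad
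v\in C([0,T_*);H^2)\cap C^1([0,T_*);L^2),
\]
and $T_*=\infty$ if $\sup_{t<T_*}\|\tilde u(t)-\bar u\|_{L^\infty}\le\delta^2$.
\end{lemma}

The proof is a contraction argument, given in Appendix \ref{s:app}. Now put
\[
y=w-\Phi\theta,\qquad \zeta=\psi-\theta=(1-\chi)(h_0-\theta).
\]
By \eqref{intertwine} and \eqref{thetaeq},
\begin{equation}\label{yeq}
y_t-Ly=(\Id-\Phi P)\N,\qquad
z=y+\Phi_2\theta_{xx}-\bar u'\zeta-\bar u_1\zeta_x .
\end{equation}
The second identity shows that $y$ has the regularity of $v$. Also $y(t)\in X$,
because $Py=(1-\alpha(-i\p_x))\theta$.

\subsection{Estimate of the damped component}

For $T<T_*$ define
\[
M(T)=E_0+\sup_{0\le t\le T}\Big(\|\theta\|_{L^\infty}
+(1+t)^{\frac14}\|\theta_x\|_{L^2}
+(1+t)^{\frac34}\|(y,\ \theta_{xx},\ \theta_t-a\theta_x)\|_{H^1}\Big).
\]
This function is continuous. At $t=0$ we have $\psi=h_0$ and $\psi_t=0$, so
\eqref{N} gives $\|\N(0)\|_{L^2}\lesssim E_0^2$. Together with \eqref{thetaeq},
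\eqref{data} and \eqref{yeq}, this shows that $M(0)\lesssim E_0$.

\emph{Until the proof of Theorem \ref{main}, we fix $T<T_*$, assume that $M=M(T)$
is below a small constant independent of $T$, and consider $t\le T$.}

Since $\theta_t$ is band-limited, $\|\theta_t\|_{H^3}\lesssim M$. Integrating this
from \eqref{data} gives
\begin{equation}\label{layer}
\|(\zeta,\zeta_t)\|_{H^3}\lesssim M\quad\text{for }t\le1,\qquad
\zeta=0\quad\text{for }t\ge1 .
\end{equation}
Hence, by \eqref{yeq},
\begin{equation}\label{zbound}
\|z-y\|_{H^2}+\|(z,\psi_{xx},\tau)\|_{H^1}\lesssim M(1+t)^{-\frac34}.
\end{equation}
We now use the interpolation inequality
\begin{equation}\label{GN}
\|g\|_{L^p}\lesssim\|g\|_{L^2}^{\frac12+\frac1p}\|g_x\|_{L^2}^{\frac12-\frac1p},
\qquad 2\le p\le\infty .
\end{equation}
It yields, for $2\le p\le\infty$,
\begin{equation}\label{YZ}
\|Y\|_{L^p}\lesssim M(1+t)^{-\frac12(1-1/p)},\qquad
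\|Z\|_{L^2}\lesssim M(1+t)^{-\frac34},\qquad\text{and so}\qquad
|YZ|_t\lesssim M^2 .
\end{equation}
In the same way, $\theta_x$ obeys the bounds of $Y$, while $\theta_x^2$,
$\theta_{xx}$ and $\theta_{xxx}$ obey the bound of $Z$.

\begin{proposition}\label{yest}
We have $\|y(t)\|_{H^1}\lesssim(E_0+M^2)(1+t)^{-\frac34}$.
\end{proposition}

\begin{proof}
Since $|B|+|B_x|\lesssim Y$, the bounds \eqref{Nsplit}, \eqref{zbound} and
\eqref{YZ} give
\[
\|\N\|_{L^2}\lesssim M\|y\|_{H^2}+M^2(1+t)^{-\frac34}.
\]
Apply Proposition \ref{damp} to \eqref{yeq}. As $M$ is small, the term
$M^2\|y\|_{H^2}^2$ can be absorbed on the left. This leaves
$\frac{\mathrm d}{\mathrm dt}\cE(y)+\nu_2\cE(y)\lesssim M^4(1+t)^{-3/2}$ for some
$\nu_2>0$. Integrate, using $\cE(y(0))\lesssim E_0^2$.
\end{proof}

\section{The Whitham equation}\label{s:whitham}

We first identify the quadratic coefficient by testing \eqref{Nsplit} on exact
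solutions.

\begin{lemma}\label{quad}
We have $\langle\uad,\fp\rangle=b$.
\end{lemma}

\begin{proof}
For small $s$, let $\kappa=\ks/(1-s)$. Then
$\bar u^\kappa\big((\kappa(x+ct)+\omega_0(\kappa)t)/\ks\big)$ solves \eqref{rd}.
Apply Lemma \ref{nonlin} to this solution, with the phase
\[
\psi=sx+\Omega t,\qquad
\Omega=c+\frac{1-s}{\ks}\,\omega_0\Big(\frac{\ks}{1-s}\Big)=as+bs^2+o(s^2).
\]
Here $v=\bar u^\kappa-\bar u$ is periodic and independent of $t$. Also
$\tau=O(s^2)$, and $z=O(s^2)$ in $C^2$. So \eqref{Nsplit} gives
$\N=\fp s^2+O(s^3)$. On the other hand, by definition,
\[
\N=(\p_t-L)(v+\psi\bar u')=\Omega\bar u'-s(2\ks\bar u''+c\bar u')-L_0v .
\]
By Lemma \ref{spec}, $\langle\uad,\N\rangle=\Omega-as=bs^2+o(s^2)$.
\end{proof}

\begin{lemma}\label{reduced}
The function $\theta$ solves $\theta_t=\Lambda\theta+b\theta_x^2+\rho$, where
$|\rho|_t+|\rho_x|_t\lesssim M^2$.
\end{lemma}

\begin{proof}
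By Lemmas \ref{ident} and \ref{quad}, $P\fp=b$. So \eqref{Nsplit} and
\eqref{thetaeq} give
\[
\rho=P\N-b\theta_x^2=\big(P(\psi_x^2\fp)-\psi_x^2P\fp\big)+P\p_x(Bz_x)+P\cQ
+b(\psi_x^2-\theta_x^2).
\]
The functions $(\psi_x^2)_x$, $Bz_x$ and $\cQ$ are $O(YZ)$. Thus Lemma \ref{comm}
and \eqref{YZ} bound the first three terms, and \eqref{layer} bounds the fourth.
The bound on $\rho_x$ follows because $P\N-b\theta_x^2$ is band-limited.
\end{proof}

Let $\beta=b/d$, and let $G(s)=\int_0^se^{\beta\sigma}\dd\sigma$ be the Cole--Hopf
map, so that $dG''=bG'$. Put
\[
\Theta=G(\theta),\qquad \Gamma=G(h),\qquad \gamma=\Theta-\Gamma .
\]
Then $\Gamma_t=a\Gamma_x+d\Gamma_{xx}$, and
$\|\Gamma_x(0)\|_{L^1\cap H^2}\lesssim E_0$. The maximum principle and the
standard heat kernel bounds give
\begin{equation}\label{heat}
\|h\|_{L^\infty}\le E_0,\qquad
\|\p_x^l\Gamma\|_{L^2}\lesssim E_0(1+t)^{\frac14-\frac l2}\quad(l=1,2,3),\qquad
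\|\Gamma_{xxx}\|_{L^1}\lesssim E_0t^{-1}.
\end{equation}
We also have $\|\Gamma_x\|_{L^1}\lesssim E_0$.

\begin{proposition}\label{compare}
For $l=0,1,2$,
\[
\|\p_x^l\gamma(t)\|_{L^2}\lesssim(E_0+M^2)\ln(2+t)\,(1+t)^{-\frac14-\frac l2}.
\]
\end{proposition}

\begin{proof}
Let $\mu=G'(\theta)$, so that $\mu\lesssim1$ and $|\mu_x|\lesssim|\theta_x|$. By
\eqref{Lambda} and Lemma \ref{reduced}, the term $b\theta_x^2$ cancels exactly,
and
\[
\gamma_t=\Lambda\gamma+r+R\Gamma_{xxx},\qquad
r=\mu\rho+\mu R\theta_{xxx}-R\Theta_{xxx}.
\]
Expanding $\Theta_{xxx}$, we find
\[
r=\mu\rho+\big(\mu R\theta_{xxx}-R(\mu\theta_{xxx})\big)
-R\big(\mu\theta_x(3\beta\theta_{xx}+\beta^2\theta_x^2)\big).
\]
Apply \eqref{commest} to the middle term, with $(p_1,p_2)=(2,2)$ and
$(\infty,2)$. With Lemma \ref{reduced} and \eqref{YZ}, we obtain
$|r|_t\lesssim M^2$. The derivative $r_x$ is the sum of
$\mu_x(\rho+R\theta_{xxx})$ and of the expression for $r$ with $(\rho_x,\p_xR)$ in
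place of $(\rho,R)$. Hence $|r_x|_t\lesssim M^2$ as well.

Next, \eqref{heat} gives $|R\Gamma_{xxx}|_t+|\p_xR\Gamma_{xxx}|_t\lesssim E_0$.
For $t\le1$ we use here that $\p_x^2R$ and $\p_x^3R$ are quasilocal and that
$\|\Gamma_x\|_{L^1}\lesssim E_0$. Finally,
$\|\gamma(0)\|_{L^1\cap H^2}\lesssim E_0$ by \eqref{data}. The claim now follows
from Proposition \ref{scalar}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stab} and Theorem \ref{main}]
Put $\eps=E_0+M^2$. We have $|\theta|\lesssim|\Theta|$,
$\theta_x=\Theta_x/\mu$ and $\theta_{xx}=\Theta_{xx}/\mu-\beta\theta_x^2$, where
$\Theta=\Gamma+\gamma$. So \eqref{heat}, Proposition \ref{compare} and \eqref{GN}
give
\[
\|\theta\|_{L^\infty}+(1+t)^{\frac14}\|\theta_x\|_{L^2}
+(1+t)^{\frac34}\|\theta_{xx}\|_{L^2}\lesssim\eps .
\]
By Lemma \ref{reduced},
\[
\theta_t-a\theta_x=(d+\p_xR)\theta_{xx}+b\theta_x^2+\rho,
\]
which is therefore $O(\eps(1+t)^{-3/4})$ in $L^2$. Both $\theta_{xx}$ and
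$\theta_t-a\theta_x$ are band-limited, so their $L^2$ bounds also hold in $H^1$.
Adding Proposition \ref{yest}, we conclude that
\[
M(T)\lesssim E_0+M(T)^2\qquad\text{whenever $M(T)$ is small.}
\]
Since $M$ is continuous and $M(0)\lesssim E_0$, it follows for small $E_0$ that
$M(T)\lesssim E_0$ for all $T<T_*$. In particular,
$\|\tilde u-\bar u\|_{L^\infty}\lesssim\|v\|_{L^\infty}+\|\psi\|_{L^\infty}\lesssim E_0$,
so $T_*=\infty$ by Lemma \ref{local}. The remaining bounds of Proposition
\ref{stab} follow from \eqref{YZ}, because $|v|+|\nabla_{x,t}\psi|\lesssim Y$.

By Taylor's theorem,
$\tilde u(\cdot-\psi)-\bar u^{\ks(1+\psi_x)}=z+O(\psi_x^2)$. With \eqref{zbound}
and \eqref{YZ}, this gives the first estimate of \eqref{mainest}.

For the other two, Proposition \ref{compare} and \eqref{GN} give
\[
\|\p_x^l\gamma\|_{L^p}\lesssim E_0\ln(2+t)\,(1+t)^{-\frac12(1-1/p)-\frac l2},
\qquad l=0,1,\quad 2\le p\le\infty .
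\]
Inverting $G$, we have the pointwise bounds
\[
|\theta-h|\lesssim|\gamma|,\qquad
|\theta_x-h_x|\lesssim|\gamma_x|+|\Gamma_x||\gamma| ,
\]
and $\|\Gamma_x\|_{L^\infty}\lesssim E_0(1+t)^{-1/2}$ by \eqref{heat} and
\eqref{GN}. Finally $k=\ks h_x$ and $\psi=\theta+\zeta$, with $\zeta$ controlled
by \eqref{layer}. This completes the proof.
\end{proof}

\appendix
\section{Local existence of the solution and of the phase}\label{s:app}

We use the following textbook result \cite[Section 6.1]{P}. Let $\mathcal A$
generate a $C_0$ semigroup on a Banach space, and let $\mathcal F$ be $C^1$ and
Lipschitz on bounded sets. For data in $D(\mathcal A)$, the equation
$g_t=\mathcal Ag+\mathcal F(g)$ has a unique maximal solution, which is $C^1$ in
time and continuous into $D(\mathcal A)$. Its norm blows up if its lifespan is
finite.

\begin{proof}[Proof of Lemma \ref{local}]
\emph{(i) The solution.} Let $u_*=\bar u\circ(\Id-h_0)^{-1}$. This function has
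three bounded, uniformly continuous derivatives, and it solves \eqref{rd} up to an
error in $H^1$. Moreover $\tilde u_0-u_*\in H^3$. The quoted result, applied in
$H^1$ with $\mathcal A=\ks\p_x^2+c\p_x$, gives a solution with
$g:=\tilde u-u_*\in C(H^3)\cap C^1(H^1)$. It persists as long as it is bounded in
$L^\infty$, since the nonlinearity then grows at most linearly in $\|g\|_{H^1}$.

Let $T_*$ be the supremum of the times up to which $\tilde u$ exists and
$\|\tilde u-\bar u\|_{W^{1,\infty}}<\delta$. Initially this norm is $O(E_0)$, so
$T_*>0$. The difference $\tilde u-\bar u$ solves a convected heat equation with
source $O(|\tilde u-\bar u|)$. Heat kernel smoothing on $[\max(0,t-1),t]$ gives
\[
\|\tilde u(t)-\bar u\|_{W^{1,\infty}}\lesssim
E_0+\sup_{s\le t}\|\tilde u(s)-\bar u\|_{L^\infty},\qquad t<T_* .
\]
For small $\delta$ and $E_0\le\delta^2$, this proves the criterion for
$T_*=\infty$.

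\emph{(ii) The phase.} Fix $t<T_*$. If $\|\psi\|_{L^\infty}\le\sqrt\delta$, then
\[
|\tilde u(\cdot-\psi)-\bar u+\psi\bar u'|\lesssim\delta,\qquad
|\bar u'-\tilde u_x(\cdot-\psi)|\lesssim\sqrt\delta .
\]
For small $\delta$, the right side of \eqref{static} therefore maps this ball into
a ball of radius $O(\delta)$. It is Lipschitz there with constant $\frac12$, for
both the $L^\infty$ and the $L^2$ distance. By \eqref{data}, it maps $h_0$ into
$h_0+L^2$. Hence the ball contains a unique fixed point, which is interior and
lies in $h_0+(L^2\cap C_b)$. Any solution in $C([0,T_*);L^\infty)$ starts at $h_0$
and cannot reach the boundary of the ball, so it is this one.

\emph{(iii) Regularity.} The map $(t,\psi)\mapsto\tilde u(\cdot-\psi,t)-\bar u$ is
$C^1$ on this part of $[0,T_*)\times(h_0+L^2\cap C_b)$, with values in
$L^2\cap C_b$. Indeed, $\tilde u_x$ is continuous in $t$ with values in the
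bounded uniformly continuous functions, $\tilde u_t\in C(H^1)$, and
$\|m(\cdot-\psi)\|_{L^2\cap L^\infty}\lesssim\|m\|_{H^1}$ whenever $|\psi|\le1$.
By the implicit function theorem, $\psi-h_0$ and $v$ belong to $C^1(L^2)$. Since
$P$ is smoothing, \eqref{data} shows that
\[
\theta-h_0=P\big(v+(\psi-h_0)\bar u'\big)+\big(P(h_0\bar u')-h_0\big)\in C^1(H^3).
\]
The same then holds for $\psi-h_0=\chi(\theta-h_0)$. Also
$\|\psi_x\|_{L^\infty}\lesssim E_0+\|w\|_{L^\infty}\lesssim\delta$, so $\Id-\psi$
is a diffeomorphism. The chain rule, applied to
$v=g(\cdot-\psi)+u_*(\cdot-\psi)-u_*(\cdot-h_0)$, now gives $v\in C(H^2)$.
\end{proof}

\end{document}
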